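\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\num}[1]{\langle #1\rangle}

\title{\bf A Short Proof of High Undecidability\\ for Infinite Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Finkel proved that universality, inclusion, equivalence, determinizability,
complementability, unambiguity and several other problems are $\Pi^1_2$-complete
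for real time B\"uchi $1$-counter automata, for B\"uchi pushdown automata and for
$2$-tape B\"uchi automata. We give a short proof of these results, and of his
hardness results for topological properties, from textbook facts alone. The input
word records a run of a counter program that prints the edges of a tree. The
automaton either finds a mistake in the record or follows an infinite branch. One
binary coding serves all three kinds of automata.
\end{abstract}

\section{Introduction}

Universality is decidable for B\"uchi automata. With one counter or a second tape,
it becomes as hard as it is for Turing machines reading infinite words. This is the
main result of Finkel \cite{Fin09}: the problem is $\Pi^1_2$-complete for real time
B\"uchi $1$-counter automata and for $2$-tape B\"uchi automata, and so are
inclusion, equivalence and many other problems.

The proof in \cite{Fin09} starts from the completeness results of Castro and Cucker
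\cite{CC} for Turing machines and carries them along a chain of simulations from
\cite{Fin06a,Fin06b}. A Turing machine is turned into a $2$-counter automaton. This
becomes a real time $8$-counter automaton, which stores a padded input in a queue
whose operations must be timed. The eight counters are packed into one by a coding
based on eight primes. Another padding restores real time, and a last simulation
leads to two tapes. The results on ambiguity and topology also use a non Borel
$1$-counter language from \cite{Fin03a}. Later $\Pi^1_2$-completeness results for
Petri nets \cite{FSk} add a further simulation to the $1$-counter case. We know of
no earlier proof that avoids this chain.

In the proof below the automaton does not carry out any other machine's computation.
A $\Pi^1_2$ statement says that, for every $x\in\{0,1\}^\om$, a certain tree
computed from $x$ has an infinite branch. A counter program can choose the bits of
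$x$ and print the edges of that tree. We take its whole run, written in unary, as
the input word. The automaton is left with two tasks: to accept the words that are
not runs, and to follow a branch through the printed edges. Both only require
comparing two unary numbers at a time. The running time of the program is irrelevant,
since a slower program just gives a longer record. Thus real time comes at no cost,
and so does the use of many counters in the program.

Several ingredients are borrowed. Accepting the invalid computations of a machine is
a classical method \cite{Har,BB,Iba}, used on infinite words in \cite{AD}. Automata
that guess a branch of a tree written on the input appear in \cite{Fin03a,Fin03b},
in the latter with two heads taking turns. Skrzypczak \cite{Skr} presents an edge as
a block that subtracts one number from a counter and adds another. These three papers
construct non Borel sets, so they do not need to check which tree is written on the
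input. From \cite{Fin09} we keep the idea of interleaving with a non Borel set, and
from \cite{FSi} the topological approach to ambiguity. Our contribution is to let one
word serve both as the list of edges and as the evidence that this list is correct
and complete. None of the results of the papers just mentioned is assumed.

Section 2 states the classical facts that we use. Section 3 treats $1$-counter and
pushdown automata, Section 4 treats $2$-tape automata, and Section 5 contains some
final remarks.

\section{Arithmetical and analytical hierarchies}

Throughout, $\Sigma$ is a finite alphabet with at least two letters, two of which are
called $0$ and $1$. We write $2^\om$ for $\{0,1\}^\om$ and $\lambda$ for the empty
word. For an infinite sequence $x$, let $x[\ell]=x(1)\ldots x(\ell)$. The interleaving
of $x$ and $x'$ is $x\otimes x'=x(1)x'(1)x(2)x'(2)\ldots$ For
$B\subseteq\N\times 2^\om$ we put $B_z=\{x\mid (z,x)\in B\}$. An $\om$-language is
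\emph{regular} if a B\"uchi automaton accepts it. Regular $\om$-languages are
effectively closed under complement \cite{Tho}.

\subsection{Sets of integers}

The classes $\Sigma^1_1$, $\Pi^1_1$, $\Delta^1_1$ and $\Pi^1_2$ are the effective
(lightface) ones \cite{Rog,Mos}. The class $\Pi^1_2$ contains $\Sigma^1_1$ and
$\Pi^1_1$. It is closed under conjunction, disjunction, both quantifiers over integers,
and universal quantification over infinite sequences. As in \cite{Fin09}, hardness
refers to injective computable reductions, and automata are identified with their
indices. We use Kleene's normal form \cite[Chapter 16]{Rog}.

\begin{theorem}\label{normal}
For every $\Pi^1_2$ set $X\subseteq\N$ there is a $\Sigma^1_1$ set
$B\subseteq\N\times2^\om$ such that $z\in X$ iff $B_z=2^\om$. For every $\Sigma^1_1$
set $B\subseteq\N\times 2^\om$ there is a computable relation
$C\subseteq\N\times\{0,1\}^\star\times\N^\star$ such that
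\[
x\in B_z\iff \exists y\in\N^\om\ \forall \ell\geq1\ \ C(z,x[\ell],y[\ell]).
\]
\end{theorem}

\subsection{Sets of infinite words}

Spaces of $\om$-words carry the Cantor topology. The arithmetical classes of
$\om$-languages are written $\Sigma_n,\Pi_n$, and the Borel classes
$\mathbf{\Sigma}^0_\alpha,\mathbf{\Pi}^0_\alpha$. Each class $\Gamma$ among
$\Sigma_n$, $\Pi_n$ $(n\geq1)$ and $\Sigma^1_1$ has a \emph{universal set}: a set
$U_\Gamma\subseteq\N\times\Sigma^\om$ in $\Gamma$ whose sections are exactly the
$\Gamma$-subsets of $\Sigma^\om$ \cite[Chapter 3]{Mos}. We also use the following
facts \cite[27.1, 14.11, 15.1]{Kec}.

\begin{theorem}\label{dst}
\leavevmode
\begin{enumerate}
\item[(a)] There is a $\Sigma^1_1$ set $S\subseteq2^\om$ that is not Borel, namely the
set of codes of trees on $\N$ with an infinite branch.
\item[(b)] (Souslin) An analytic set with analytic complement is Borel. In particular,
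$\Delta^1_1$ sets are Borel.
\item[(c)] (Lusin--Souslin) If a continuous map between Polish spaces is injective on a
Borel set, then the image of that set is Borel.
\end{enumerate}
\end{theorem}

\section{Infinite computations of $1$-counter automata}

\begin{definition}
A \emph{real time B\"uchi $1$-counter automaton} $\cA$ is a nondeterministic finite
automaton with a counter that ranges over $\N$ and starts at $0$. Each transition
reads exactly one letter, may depend on whether the counter is zero, and changes the
counter by $-1$, $0$ or $1$. A run, seen as a sequence of transitions, is
\emph{accepting} if it visits accepting states infinitely often. The set of
$\om$-words that have an accepting run is $L(\cA)$. The automaton is
\emph{unambiguous} if no word has two accepting runs.
\end{definition}

These automata are effectively closed under finite union: add a new initial state
with copies of the transitions leaving the old ones. Their inputs will describe runs
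of the following programs.

\begin{definition}
A \emph{counter program} has counters $c_1,\ldots,c_k$, with $k\geq3$, and
instructions numbered $0,\ldots,r$. Each instruction has one of the forms
\begin{enumerate}
\item[(i)] increment $c_i$ and go to $q'$;
\item[(ii)] if $c_i=0$ go to $q'$, otherwise decrement $c_i$ and go to $q''$;
\item[(iii)] go to $q'$ or to $q''$.
\end{enumerate}
A \emph{configuration} $(q,n_1,\ldots,n_k)$ lists the current instruction and the
counter values. A \emph{$z$-run} is an infinite sequence of successive configurations
that starts at instruction $0$, with $c_3=z$ and all other counters zero.

One instruction $p$ is distinguished, and a configuration $(p,m,n,\ldots)$ is said to
\emph{print the edge} $(m,n)$. A \emph{path} of a run is an infinite sequence
$v_0=0,v_1,v_2,\ldots$ such that the run prints every edge $(v_j,v_{j+1})$.
\end{definition}

Recall that every total computable function on integers can be evaluated by a
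subroutine made of instructions (i) and (ii), which preserves its arguments and uses
some extra counters \cite[Chapter 11]{Min}.

\begin{lemma}\label{program}
Let $B\subseteq\N\times2^\om$ be $\Sigma^1_1$. There is a counter program whose
$z$-runs, for each $z$, form a family $(\rho_{z,x})_{x\in2^\om}$ such that:
\begin{enumerate}
\item[(a)] the first $n$ configurations of $\rho_{z,x}$ depend only on $z$ and $x[n]$;
\item[(b)] $\rho_{z,x}$ has a path iff $x\in B_z$;
\item[(c)] the edges of any path are printed in the order in which the path uses them.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $C$ from Theorem \ref{normal}. Number the finite sequences of integers by
\[
\num{\lambda}=0,\qquad \num{ta}=2^{\num{t}}(2a+1)\qquad(t\in\N^\star,\ a\in\N).
\]
This is a computable bijection from $\N^\star$ onto $\N$. We have
$\num{ta}>\num{t}$, and hence $|t|\leq\num{t}$ for all $t$. The program works in
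rounds $n=1,2,\ldots$ Round $n$ has two steps.
\begin{enumerate}
\item Choose a bit $x(n)$ by an instruction (iii), and append it to the word $x[n-1]$,
which is kept as an integer in a counter.
\item Find $t$ and $a$ with $n=\num{ta}$, and let $\ell=|ta|\leq n$. If
$C(z,x[\ell],ta)$ holds, set $c_1=\num{t}$ and $c_2=n$ and pass through $p$.
\end{enumerate}
Here $p$ is an instruction (iii) with $q'=q''$, used nowhere else. Apart from the
choice of the bit, a round is a terminating deterministic computation. So the $z$-runs
correspond to the sequences $x$ of chosen bits, and (a) holds.

The run $\rho_{z,x}$ prints exactly the edges $(\num{t},\num{ta})$ for which
$C(z,x[|ta|],ta)$ holds. Its paths are therefore the sequences
$(\num{y[j]})_{j\geq0}$, where $y\in\N^\om$ satisfies $C(z,x[\ell],y[\ell])$ for all
$\ell\geq1$. This gives (b). Finally, a path is strictly increasing and its edge
$(v_j,v_{j+1})$ is printed in round $v_{j+1}$. This gives (c).
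\end{proof}

Fix $B$ and this program. We write a configuration $(q,n_1,\ldots,n_k)$ as the
\emph{block}
\[
0^{q}1\;0^{n_1}1\;\cdots\;0^{n_k}1,
\]
and call $0^{n_i}1$ its \emph{field $i$}. Let $e_z(x)\in\Sigma^\om$ be the
concatenation of the blocks of $\rho_{z,x}$. By Lemma \ref{program}(a), the map
$e_z:2^\om\to\Sigma^\om$ is continuous. An automaton reading blocks can keep $q\le r$
in its finite control, and it knows the current field by counting the letters $1$
modulo $k+1$.

Let $W_z$ be the set of infinite concatenations of blocks such that
\begin{itemize}
\item the first block is the initial configuration of a $z$-run, and
\item whenever a block $(q,n_1,\ldots,n_k)$ is followed by $(q',n'_1,\ldots,n'_k)$,
instruction $q$ may go to $q'$ when the counters hold $n_1,\ldots,n_k$.
\end{itemize}
The second condition involves only $q$, $q'$ and which of the $n_i$ are zero. Hence
$W_z$ is regular, and a B\"uchi automaton for it is computable from $z$.

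It remains to control the counters. Instruction $q$ changes the value $n$ of $c_i$ into
\[
f_{q,i}(n)=
\begin{cases}
n+1 & \text{if $q$ has form (i) and acts on $c_i$,}\\
\max(n-1,0) & \text{if $q$ has form (ii) and acts on $c_i$,}\\
n & \text{otherwise.}
\end{cases}
\]
A \emph{fault} is a pair of consecutive blocks as above with
$n'_i\neq f_{q,i}(n_i)$ for some $i$. By the definition of a $z$-run,
\begin{equation}\label{codes}
e_z(2^\om)=\{w\in W_z\mid w\text{ has no fault}\}.
\end{equation}

\begin{lemma}\label{onecounter}
There are real time B\"uchi $1$-counter automata $\cF$ and $\cP$ such that, for all $z$:
\begin{enumerate}
\item[(a)] $\cF$ accepts a word $w\in W_z$ iff $w$ has a fault;
\item[(b)] $\cP$ accepts $e_z(x)$ iff $x\in B_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The automaton $\cF$ guesses $i$ and a block $(q,n_1,\ldots,n_k)$. While reading
field $i$ it loads $f_{q,i}(n_i)$ into its counter, adding one for each $0$. In the
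first case of the definition of $f_{q,i}$ it also adds one on the closing $1$, and in
the second case it ignores the first $0$, if there is one. In field $i$ of the next
block it subtracts one for each $0$. If in that field it meets a $0$ with a zero
counter, or the closing $1$ with a positive counter, it enters its only accepting
state and stays there forever.

(b) The automaton $\cP$ repeats the following cycle. It skips any number of blocks
without touching its counter, and selects a block $(p,m,n,\ldots)$. In field $1$ it
subtracts one for each $0$, and it requires a zero counter on the closing $1$. It thus
gets past this field iff the counter held $m$. In field $2$ it adds one for each $0$,
so that the counter holds $n$. It then visits its only accepting state for one step
and finishes the block.

An accepting run selects infinitely many printed edges $(m_0,n_0),(m_1,n_1),\ldots$
with $m_0=0$ and $m_{j+1}=n_j$, and these form a path. Conversely, by Lemma
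\ref{program}(c), the edges of a path can be selected one after another, which gives
an accepting run. Now apply Lemma \ref{program}(b).
\end{proof}

The next proposition yields all the lower bounds.

\begin{proposition}\label{gap}
For every $\Pi^1_2$ set $X\subseteq\N$ there is an injective computable map
$z\mapsto\cA_z$ into the real time B\"uchi $1$-counter automata over $\Sigma$ such that
$L(\cA_z)=\Sigma^\om$ if $z\in X$, and $L(\cA_z)$ is not Borel if $z\notin X$.
\end{proposition}

\begin{proof}
Take a $\Sigma^1_1$ set $B'$ such that $z\in X$ iff $B'_z=2^\om$, and take $S$ from
Theorem \ref{dst}(a). Apply the constructions above to the $\Sigma^1_1$ set $B$
given by
\[
B_z=\{x\otimes x'\mid x\in B'_z\text{ or }x'\in S\}.
\]
From $z$ we compute an automaton $\cA_z$ with
\[
L(\cA_z)=(\Sigma^\om-W_z)\ \cup\ L(\cF)\ \cup\ L(\cP).
\]
To make the map injective, add unreachable states so that the number of states
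increases with $z$. By \eqref{codes} and Lemma \ref{onecounter}(a), the union of the
first two sets is the complement of $e_z(2^\om)$. So $\cA_z$ accepts every word outside
$e_z(2^\om)$, and by Lemma \ref{onecounter}(b) it accepts $e_z(x)$ iff $x\in B_z$.

If $z\in X$, then $B_z=2^\om$, and $\cA_z$ accepts every word. If $z\notin X$, choose
$x_0\notin B'_z$. The inverse image of $L(\cA_z)$ under the continuous map
$x'\mapsto e_z(x_0\otimes x')$ is then $S$. Hence $L(\cA_z)$ is not Borel.
\end{proof}

\begin{theorem}[Finkel \cite{Fin09}]\label{main}
For real time B\"uchi $1$-counter automata over $\Sigma$, each of the following
problems is $\Pi^1_2$-complete.
\begin{enumerate}
\item Universality: is $L(\cA)=\Sigma^\om$?
\item Cofiniteness: is $\Sigma^\om-L(\cA)$ finite?
\item Inclusion and equivalence: is $L(\cA')\subseteq L(\cA)$? Is $L(\cA')=L(\cA)$?
\item Regularity: is $L(\cA)$ regular?
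\item Complementability: is $\Sigma^\om-L(\cA)$ accepted by an automaton of the same kind?
\item Determinizability and unambiguity: is $L(\cA)$ accepted by a deterministic
(respectively, unambiguous) automaton of the same kind?
\item For a fixed class $\Gamma$ among $\Sigma_n$, $\Pi_n$ $(n\geq1)$ and $\Delta^1_1$:
is $L(\cA)$ in $\Gamma$?
\end{enumerate}
Moreover, for every countable ordinal $\alpha\geq1$, it is $\Pi^1_2$-hard to determine
whether $L(\cA)$ is in $\mathbf{\Sigma}^0_\alpha$, whether it is in
$\mathbf{\Pi}^0_\alpha$, and whether it is Borel.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} We count quantifiers, as in \cite{Fin09}. The relation ``$\rho$
is an accepting run of $\cA$ on $w$'' is arithmetical. So ``$w\in L(\cA)$'' is
$\Sigma^1_1$, and ``$\cA$ is unambiguous'' is $\Pi^1_1$. A Boolean combination of
$\Sigma^1_1$ formulas preceded by $\forall w$ is $\Pi^1_2$, which settles problems 1
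and 3. Problem 2 says that every infinite sequence of pairwise distinct words has a
term in $L(\cA)$, and this is $\Pi^1_2$ too. The other problems are expressed by
\begin{align*}
&\exists\cA'\ [\,\Phi(\cA')\wedge\forall w\,(w\in L(\cA)\leftrightarrow w\in L(\cA'))\,]
 &&\text{(4 and 6),}\\
&\exists\cA'\ \forall w\,(w\in L(\cA)\leftrightarrow w\notin L(\cA'))
 &&\text{(5),}\\
&\exists d\ \forall w\,(w\in L(\cA)\leftrightarrow (d,w)\in U_\Gamma)
 &&\text{(7, for $\Sigma_n$ and $\Pi_n$),}\\
&\exists d\ \forall w\,(w\in L(\cA)\leftrightarrow (d,w)\notin U_{\Sigma^1_1})
 &&\text{(7, for $\Delta^1_1$).}
\end{align*}
Here $\Phi(\cA')$ says that $\cA'$ is an ordinary B\"uchi automaton, is deterministic,
or is unambiguous, as appropriate. The leading quantifiers range over integers, so
these formulas are $\Pi^1_2$.

\emph{Lower bounds.} By Proposition \ref{gap}, a property of $L(\cA)$ is
$\Pi^1_2$-hard as soon as it holds for $\Sigma^\om$ and implies that $L(\cA)$ is Borel.
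Leave problem 3 aside for the moment. All the other properties in the statement hold
for $\Sigma^\om$. That they imply Borelness is clear for 1, 2, 7 and the topological
properties. In 4 and 5, both $L(\cA)$ and its complement are analytic, so Theorem
\ref{dst}(b) applies. For 6, a deterministic automaton is unambiguous. The language of
an unambiguous automaton is the injective projection of the Borel set
$\{(w,\rho)\mid\rho\text{ is an accepting run on }w\}$, so Theorem \ref{dst}(c) applies.

Finally, universality reduces to both problems in 3, by fixing $\cA'$ with
$L(\cA')=\Sigma^\om$.
\end{proof}

\begin{corollary}
Theorem \ref{main} also holds for B\"uchi pushdown automata.
\end{corollary}

\begin{proof}
A counter is a special stack, so Proposition \ref{gap} holds for pushdown automata.
Being an accepting run on $w$, which now includes reading all of $w$, is still
arithmetical. The proof of Theorem \ref{main} therefore applies unchanged.
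\end{proof}

\section{Infinite computations of $2$-tape automata}

\begin{definition}
A \emph{$2$-tape B\"uchi automaton} $\cT$ over $\Sigma$ is a nondeterministic finite
automaton whose transitions are labelled by pairs of finite, possibly empty, words
over $\Sigma$. A run is \emph{accepting on} $(u,v)\in\Sigma^\om\times\Sigma^\om$ if its
labels concatenate to $(u,v)$ and it visits accepting states infinitely often. The
pairs with an accepting run form the \emph{infinitary rational relation} $R(\cT)$.
\end{definition}

Such an automaton has two one-way heads that move independently. These automata too are
effectively closed under finite union. We identify $\Sigma^\om\times\Sigma^\om$ with
$(\Sigma\times\Sigma)^\om$. A B\"uchi automaton over $\Sigma\times\Sigma$ is then a
$2$-tape automaton, and the relation it accepts is called regular, or
\emph{synchronized}. About deterministic $2$-tape automata we need only that they form
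a computable set, that they are unambiguous, and that one of them accepts every pair.

We keep the program and the coding of Section 3, and write the same word on both tapes.

\begin{lemma}\label{twotape}
There are $2$-tape B\"uchi automata $\cF'$ and $\cP'$ such that, for all $z$:
\begin{enumerate}
\item[(a)] for $w\in W_z$, $\cF'$ accepts $(w,w)$ iff $w$ has a fault;
\item[(b)] $\cP'$ accepts $(e_z(x),e_z(x))$ iff $x\in B_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two heads placed at the beginnings of two fields can compare their values by reading
them in step. They can also do so up to a fixed offset, kept in the finite control.

(a) The automaton $\cF'$ guesses $i$, moves both heads together to some block
$(q,n_1,\ldots,n_k)$, and reads $q$. It moves the first head to field $i$ of this block
and the second head to field $i$ of the next block. It then compares $f_{q,i}(n_i)$ with
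$n'_i$. If they differ, it enters its only accepting state, where it reads both tapes
forever.

(b) The automaton $\cP'$ first moves the first head to field $2$ of some block
$(p,0,n,\ldots)$. It then repeats the following cycle. At the start of a cycle, one head
is at the beginning of field $2$ of a selected block $(p,m,n,\ldots)$. The other head
advances to a new block $(p,m',n',\ldots)$ of its own tape, selects it, and stops at the
beginning of field $1$. The heads read these two fields in step and require $n=m'$.
The automaton then visits its only accepting state for one step. The head that made the
new selection is now at the beginning of field $2$, and the next cycle starts with the
roles exchanged.

In an accepting run, the selected edges form a path. Conversely, given a path, let the
first head select its edges number $0,2,4,\ldots$ and the second head its edges number
$1,3,5,\ldots$ By Lemma \ref{program}(c), each head only has to move forward. Both tapes
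are read entirely, and the run is accepting. Now apply Lemma \ref{program}(b).
\end{proof}

\begin{theorem}[Finkel \cite{Fin09}]
Theorem \ref{main} holds for $2$-tape B\"uchi automata, with $R(\cT)$ in place of
$L(\cA)$ and $\Sigma^\om\times\Sigma^\om$ in place of $\Sigma^\om$.
\end{theorem}

\begin{proof}
The upper bounds are given by the same formulas. For the lower bounds, let $X$ be
$\Pi^1_2$ and take $B'$ and $B$ as in the proof of Proposition \ref{gap}. The relation
$D_z=\{(w,w)\mid w\in W_z\}$ is regular, effectively in $z$. So we can compute,
injectively as before, a $2$-tape automaton $\cT_z$ with
\[
R(\cT_z)=\bigl((\Sigma^\om\times\Sigma^\om)-D_z\bigr)\ \cup\ R(\cF')\ \cup\ R(\cP').
\]
Put $g_z(x)=(e_z(x),e_z(x))$. By \eqref{codes} and Lemma \ref{twotape}, $\cT_z$ accepts
every pair outside $g_z(2^\om)$, and it accepts $g_z(x)$ iff $x\in B_z$.

If $z\in X$, it therefore accepts every pair. If $z\notin X$, choose $x_0\notin B'_z$.
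The inverse image of $R(\cT_z)$ under the continuous map $x'\mapsto g_z(x_0\otimes x')$
is $S$, so $R(\cT_z)$ is not Borel. This is Proposition \ref{gap} for $2$-tape automata,
and the lower bounds follow from it exactly as in Theorem \ref{main}.
\end{proof}

\section{Concluding remarks}

The automata $\cF$, $\cP$, $\cF'$ and $\cP'$ do not depend on $z$. Taking $X$ to be
$\Pi^1_2$-complete, we obtain a single real time $1$-counter $\om$-language
$L=L(\cF)\cup L(\cP)$ such that $z\in X$ iff $W_z\subseteq L$. Thus it is already
$\Pi^1_2$-complete to determine whether a given regular $\om$-language is included in
this fixed $L$. The same holds for the fixed relation $R(\cF')\cup R(\cP')$.

The simulations of \cite{Fin06a,Fin06b} were designed for a finer purpose, the study of
Borel ranks and Wadge degrees, which we have not pursued. For membership in a Borel class
we obtain the same lower bound as \cite{Fin09}, and we make no claim about its exact
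complexity.

\begin{thebibliography}{99}\small

\bibitem{AD} R. Alur and D. L. Dill, A theory of timed automata.
\emph{Theoret. Comput. Sci.} 126 (1994) 183--235.

\bibitem{BB} B. S. Baker and R. V. Book, Reversal-bounded multipushdown machines.
\emph{J. Comput. System Sci.} 8 (1974) 315--332.

\bibitem{CC} J. Castro and F. Cucker, Nondeterministic $\om$-computations and the
analytical hierarchy. \emph{Z. Math. Logik Grundlag. Math.} 35 (1989) 333--342.

\bibitem{Fin03a} O. Finkel, Borel hierarchy and omega context free languages.
\emph{Theoret. Comput. Sci.} 290 (2003) 1385--1405.

\bibitem{Fin03b} O. Finkel, On the topological complexity of infinitary rational
relations. \emph{RAIRO Theor. Inform. Appl.} 37 (2003) 105--113. arXiv:0803.1841.

\bibitem{Fin06a} O. Finkel, Borel ranks and Wadge degrees of context free
$\om$-languages. \emph{Math. Structures Comput. Sci.} 16 (2006) 813--840.
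arXiv:0712.1359.

\bibitem{Fin06b} O. Finkel, On the accepting power of $2$-tape B\"uchi automata.
In \emph{STACS 2006}, LNCS 3884, 301--312. arXiv:0712.0165.

\bibitem{Fin09} O. Finkel, Highly undecidable problems for infinite computations.
\emph{RAIRO Theor. Inform. Appl.} 43 (2009) 339--364. arXiv:0901.0373.

\bibitem{FSi} O. Finkel and P. Simonnet, Topology and ambiguity in omega context free
languages. \emph{Bull. Belg. Math. Soc.} 10 (2003) 707--722.

\bibitem{FSk} O. Finkel and M. Skrzypczak, On the expressive power of non-deterministic
and unambiguous Petri nets over infinite words. \emph{Fund. Inform.} 183 (2021),
no.~3--4. arXiv:2107.04025.

\bibitem{Har} J. Hartmanis, Context-free languages and Turing machine computations.
\emph{Proc. Sympos. Appl. Math.} 19 (1967) 42--51.

\bibitem{Iba} O. H. Ibarra, Restricted one-counter machines with undecidable universe
problems. \emph{Math. Systems Theory} 13 (1979) 181--186.

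\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{Min} M. L. Minsky, \emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{Mos} Y. N. Moschovakis, \emph{Descriptive Set Theory}. North-Holland, 1980.

\bibitem{Rog} H. Rogers, \emph{Theory of Recursive Functions and Effective
Computability}. McGraw-Hill, 1967.

\bibitem{Skr} M. Skrzypczak, B\"uchi VASS recognise $\om$-languages that are
$\mathbf{\Sigma}^1_1$-complete. arXiv:1708.09658, 2017.

\bibitem{Tho} W. Thomas, Automata on infinite objects. In \emph{Handbook of Theoretical
Computer Science}, vol.~B, Elsevier, 1990, 133--191.

\end{thebibliography}
\end{document}
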